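# A lower bound on the quasi-Dirac neutrino mass splittings from leptogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a small violation of baryon minus lepton number splits the neutrinos of a Dirac seesaw into quasi-Dirac pairs, the same violation can drive resonant leptogenesis. For one mirror-symmetric family, the CP parameter is known to be bounded by the light neutrino mass splitting. We extend this relation to two and three families with arbitrary mixing. We then bound the baryon asymmetry itself, using density matrix equations, for any washout strength and flavor structure and without assuming resonance. With mirror parity, vacuum rates and no initial heavy neutrinos, the light splittings must add up to at least $5.7\times10^{-11}$ eV, whatever the neutrino mass scale. Allowing for thermal effects or dropping mirror parity weakens the bound by explicit factors. It can be evaded by a cancellation among heavy families, which we quantify. Barring that cancellation, solar data exclude the two-family model with inverted ordering.

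## 1. Introduction

Oscillation experiments have established that neutrinos are massive, but not whether baryon minus lepton number $B-L$ is conserved. Between the Dirac and Majorana options lies the *quasi-Dirac* one [1,2]. There $B-L$ is broken so weakly that each Dirac neutrino of mass $m_k$ becomes a pair of states with masses $m_k\pm\delta m_k$. The differences $\varepsilon_k^2\equiv4m_k\delta m_k$ drive active-sterile oscillations, which are probed by solar neutrinos [3–5], astrophysical neutrinos [6] and big bang nucleosynthesis (BBN) [7]. A lower bound on the $\delta m_k$ would give these searches a target.

Leptogenesis [8] can supply one. In the mirror Dirac seesaw [9,10], heavy Dirac singlets connect the Standard Model (SM) to a mirror sector, whose neutrinos act as the right-handed partners. Fong, Gregoire and Tonero [11] added a small $B-L$ violation to this model, so that the heavy singlets also split and realize resonant leptogenesis [12]. For one family with $Z_2$-symmetric Yukawa couplings, they found that the CP parameter is at most $\delta m/(2m_\nu)$, a low-scale counterpart of the Davidson–Ibarra bound [13]. They obtained the required $\delta m$ from Boltzmann equations, solved numerically at resonance and assuming flavor equilibration.

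To our knowledge this result has not been extended, and it leaves two questions open. First, oscillation data require at least two families, and the decaying pair is then not tied to a single light state. Second, the largest CP parameter need not give the largest asymmetry, because the washout also depends on the heavy mass splitting [14,15].

In this work we address both questions. For mirror parity and arbitrary family mixing, the main results are
$$
|\epsilon|\le\frac{\sum_k\delta m_k}{4m_{\min}},\qquad\qquad
|Y_{B-L}|\le\frac34\,Y_0\,\frac{\sum_k\delta m_k}{m_*}. \tag{1}
$$
Here $m_{\min}$ is the smallest nonzero neutrino mass, $Y_0$ is the relativistic equilibrium abundance of the heavy pair and $m_*\simeq1.5$ meV. The first bound can be saturated. The second is stated for zero initial abundance and vacuum rates, and it does not involve the neutrino mass scale. Both assume that the heavier families do not cancel the contribution of the decaying pair to $\delta m_k$, and we show that this assumption cannot be removed. We also cover thermal initial abundance, arbitrary thermal rates and broken mirror parity. Finally, we show that at strong washout the largest asymmetry is obtained below resonance.

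## 2. The model

We take the Lagrangian of ref. [11] with up to three families $a,b$,
$$
\begin{aligned}
-\mathcal L\supset{}&M_a\bar N^c_{Ra}N'_{Ra}+\tfrac12m_{ab}\bar N^c_{Ra}N_{Rb}+\tfrac12m'_{ab}\bar N'^c_{Ra}N'_{Rb}\\
&+\bar l_{L\alpha}\tilde\Phi\,(y_{\alpha a}N_{Ra}+\tilde y_{\alpha a}N'_{Ra})
+\bar l'_{L\alpha}\tilde\Phi'(y'_{\alpha a}N'_{Ra}+\tilde y'_{\alpha a}N_{Ra})+\text{h.c.}
\end{aligned}\tag{2}
$$
The primed doublets belong to the mirror sector, and $M_a>0$. The SM and mirror vacuum expectation values are $v=174$ GeV and $f\ge v$. The charge $(B-L)-(B'-L')$ is broken by $m,m',\tilde y$ and $\tilde y'$.

We work to first order in $\tilde y$ and $\tilde y'$. The Majorana masses are kept to all orders relative to the decay width. As in ref. [11], we neglect terms of order $m/M$ and $m'/M$, which is justified below as long as these ratios are well under $10^{-8}$. By *mirror parity* we mean $y'_a=\pm y_a^*$ and $\tilde y'_a=\pm\tilde y_a^*$, with a common sign for each column $a$.

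Up to an overall sign, the seesaw formula gives, in the basis $(\nu_L,\nu_L')$,
$$
M_\nu=\sum_a\frac1{M_a}\begin{pmatrix}v^2(y_a\tilde y_a^T+\tilde y_ay_a^T)&vf\,y_ay_a'^T\\ vf\,y'_ay_a^T&f^2(y'_a\tilde y_a'^T+\tilde y'_ay_a'^T)\end{pmatrix}. \tag{3}
$$
We rotate $\nu_L$ and $\nu_L'$ so that the off-diagonal block is ${\rm diag}(m_k)$, and label the rotated Yukawa couplings by $k$. There is one nondegenerate nonzero mass per family, and $y_{ka}=y'_{ka}=0$ along the massless directions. First-order perturbation theory for $M_\nu^\dagger M_\nu$ [2] gives
$$
\delta m_k=\Big|\sum_a(\delta_{ka}+\delta'_{ka})\Big|,\qquad
\delta_{ka}\equiv\frac{v^2y_{ka}\tilde y_{ka}}{M_a},\qquad
\delta'_{ka}\equiv\frac{f^2(y'_{ka}\tilde y'_{ka})^*}{M_a}. \tag{4}
$$

Leptogenesis is due to the lightest pair, $a=1$, whose index we drop. The other pairs are taken to be much heavier. In the basis of the Dirac state and its antiparticle, the amplitudes for decay into the channels $c=l_\alpha\Phi,\ l'_\alpha\Phi',\ \bar l_\alpha\bar\Phi,\ \bar l'_\alpha\bar\Phi'$ are proportional to the row vectors
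$$
a_c=(y_\alpha,\tilde y_\alpha),\quad(\tilde y'_\alpha,y'_\alpha),\quad(\tilde y_\alpha^*,y_\alpha^*),\quad(y_\alpha'^*,\tilde y_\alpha'^*). \tag{5}
$$
The width matrix is $\frac{M}{16\pi}\sum_ca_c^\dagger a_c=\Gamma(1+\vec\kappa\cdot\vec\sigma)$, where $\kappa_3=0$ and
$$
\Gamma=\frac{M(y^2+y'^2)}{16\pi},\qquad
\kappa\equiv|\vec\kappa|=\frac{2|w|}{y^2+y'^2},\qquad
w\equiv y^\dagger\tilde y+\tilde y'^\dagger y'. \tag{6}
$$
Here $y^2\equiv y^\dagger y$ and $y'^2\equiv y'^\dagger y'$. The relative width difference $\kappa$ will turn out to be the only source of asymmetry.

The link with the light spectrum comes from evaluating $w$ in the light mass basis, where $|w|\le\sum_k(|y_k\tilde y_k|+|y'_k\tilde y'_k|)$. Comparison with eq. (4) gives, for any mixing,
$$
\kappa\le\frac{D}{\tilde m},\qquad
D\equiv\sum_k\big(|\delta_{k1}|+|\delta'_{k1}|\big),\qquad
\tilde m\equiv\frac{v^2(y^2+y'^2)}{2M}. \tag{7}
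$$
Inverting the Dirac block on the massive states yields $\sum_ky_ky'_k/m_k=M/(vf)$. The Cauchy–Schwarz inequality then implies $\tilde m\ge(v/f)\,m_{\min}$. With mirror parity we have in addition $\delta'_{ka}=(f/v)^2\delta_{ka}$ and $w=2y^\dagger\tilde y$, so that
$$
\kappa\le\frac{2v^2}{v^2+f^2}\,\frac{D}{\tilde m}\le\frac{D}{m_{\min}}. \tag{8}
$$

It remains to compare $D$ with the observable splittings, so we define
$$
r\equiv\frac{\sum_k\delta m_k}{D}. \tag{9}
$$
With mirror parity, $r=1$ if only the lightest pair has $\tilde y\neq0$, and $r\ge1$ if each light state receives its mass from a single heavy pair. Without mirror parity, $r=1$ if only one of the columns of $\tilde y$ and $\tilde y'$ is nonzero and it belongs to the lightest pair.

No positive lower bound on $r$ holds for all parameters. For two families with mirror parity, take $\tilde y_1=\eta M_1y_2$ and $\tilde y_2=-\eta M_2y_1$, which is an infinitesimal Casas–Ibarra rotation [16]. Both Majorana blocks of eq. (3) then vanish, while $\kappa=2|\eta M_1y_1^\dagger y_2|/y_1^2$ does not.

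A small $r$ does, however, require tuning. Assume mirror parity and multiply the columns $\tilde y_{b>1}$ by a common phase $e^{i\theta}$, which has no effect on leptogenesis. Then $\delta m_k=|X_k+e^{i\theta}Z_k|$ with $\sum_k|X_k|=D$. Rotating each $X_k$ to the positive axis and using the triangle inequality, we get $r\ge|e^{-i\theta}+Z|$ for a $\theta$-independent number $Z$. A disc of radius $r_0<1$ covers an arc of at most $2\arcsin r_0$ of the unit circle. Therefore
$$
r<r_0\quad\text{for at most a fraction}\quad\frac{\arcsin r_0}{\pi}\quad\text{of the values of }\theta . \tag{10}
$$

## 3. Resonant leptogenesis and bounds on the asymmetry

### 3.1 Kinetic equations

We use the standard density matrix equations, eqs. (21)–(27) of ref. [17], with the mirror channels added and both sectors at the same temperature $T$. For each comoving momentum $q$ and helicity $h$,
$$
\dot\rho=-i[\mathcal H,\rho]-\frac12\sum_c\{\Gamma_c,\ \rho-n_{\rm eq}-\phi\,\mu_c\}. \tag{11}
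$$
Here $n_{\rm eq}$ is the equilibrium occupation number, $\phi=n_{\rm eq}(1-n_{\rm eq})$, and $\mu_c$ is the chemical potential of channel $c$ divided by $T$. The net rate into that channel is ${\rm Tr}[\Gamma_c(\rho-n_{\rm eq}-\phi\mu_c)]$.

The rate matrices are $\Gamma_c=g_h\,a_c^\dagger a_c$ for the first two channels in eq. (5) and $g_{-h}\,a_c^\dagger a_c$ for their conjugates, with $g_\pm(q,T)\ge0$. We write the traceless part of the Hamiltonian as $\frac12\vec\omega\cdot\vec\sigma$. Non-resonant CP violation, which matters only far above the TeV scale [10], is neglected.

Let $A$ run over the three flavors $\alpha$ and the three mirror flavors $\alpha'$. We denote by $Q_A$ the charges $L_\alpha-B/3$ and $-(L'_\alpha-B'/3)$, divided by the SM entropy density $s$. We denote by $\mu_A$ the chemical potentials of $l_\alpha\Phi$ and $\bar l'_\alpha\bar\Phi'$. Spectator processes impose $\mu=CQ$, where $C$ is symmetric, positive definite and block diagonal in the two sectors. We take $C$ to be constant but otherwise arbitrary.

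The branching ratios are $p_A=(|y_\alpha|^2,|y'_\alpha|^2)/(y^2+y'^2)$. We also define $\bar\mu\equiv\sum_Ap_A\mu_A$ and $\gamma\equiv\frac12(g_++g_-)(y^2+y'^2)$. From eq. (5), to the order needed,
$$
\begin{aligned}
\sum_c\Gamma_c&=\gamma(1+\vec\kappa\cdot\vec\sigma)+\tfrac12(g_h-g_{-h})(y^2-y'^2)\sigma_3,\\
\sum_c\Gamma_c\mu_c&=\sum_\alpha\Big[|y_\alpha|^2\mu_\alpha\,{\rm diag}(g_h,-g_{-h})+|y'_\alpha|^2\mu_{\alpha'}\,{\rm diag}(g_{-h},-g_h)\Big].
\end{aligned}\tag{12}
$$

We treat two cases.

- In the *symmetric case*, $|y_\alpha|=|y'_\alpha|$ and the two plasmas have the same properties, while $g_\pm$ are arbitrary. The solution then has $Q_\alpha=Q_{\alpha'}$. This includes mirror parity.
- In the *helicity-averaged case*, $g_+=g_-$ as in the usual Boltzmann equations, and no $Z_2$ symmetry is assumed.

In both cases the $\sigma_3$ term in the first line of eq. (12) vanishes and the second line equals $\gamma\bar\mu\sigma_3$. Writing $\rho=n+\vec P\cdot\vec\sigma$ and $\delta n\equiv n-n_{\rm eq}$, and dropping terms of second order in $\tilde y,\tilde y'$, we obtain
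$$
\dot n=-\gamma\,\delta n, \tag{13}
$$
$$
\dot{\vec P}=\vec\omega\times\vec P-\gamma\vec P-\gamma\,\delta n\,\vec\kappa+\gamma\phi\bar\mu\,\hat e_3, \tag{14}
$$
$$
\dot Q_A=p_A\int_q\gamma\,(P_3-\phi\mu_A),\qquad\int_q\equiv\frac2s\sum_h\int\frac{d^3q}{(2\pi)^3}. \tag{15}
$$
A term proportional to $(g_h-g_{-h})\delta n$ has cancelled in the helicity sum of eq. (15). Initially $\vec P=0$, $Q=0$ and $n$ is independent of helicity.

By *vacuum rates* we mean decays and inverse decays with Maxwell–Boltzmann statistics,
$$
\gamma=\Gamma\frac ME,\qquad\vec\omega=x\gamma\,\hat e_1,\qquad x\equiv\frac{\Delta M}{\Gamma},\qquad\phi=n_{\rm eq}=e^{-E/T}, \tag{16}
$$
where $\Delta M$ is the heavy mass splitting. In this basis we write $\hat\kappa=-(\cos\vartheta,\sin\vartheta,0)$, with $\vartheta$ the CP phase.

With $z=M/T$, the washout parameter is $K\equiv\Gamma/H(z=1)=\tilde m/m_*$, where $m_*=8\pi v^2H/T^2$. For vacuum rates every momentum mode obeys
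$$
\gamma\,n_{\rm eq}\,dt=-Kz\,dn_{\rm eq}. \tag{17}
$$
The equilibrium abundance is $Y^{\rm eq}=\frac12Y_0z^2\mathcal K_2(z)$, where $Y_0=4T^3/(\pi^2s)$ and $\mathcal K_j$ are modified Bessel functions.

### 3.2 The CP parameter

We call *free evolution* the system
$$
\dot{\vec P}=\vec\omega\times\vec P-\gamma\vec P-\gamma\,\xi\,\hat\kappa,\qquad\dot\xi=-\gamma\,\xi . \tag{18}
$$
With $\xi=\kappa n$, it describes decays in the absence of inverse processes. For vacuum rates, in terms of $\tau=\int\gamma\,dt$, its solution has
$$
P_3(\tau)=e^{-\tau}\big[P_3(0)\cos x\tau+P_2(0)\sin x\tau\big]+\xi(0)\sin\vartheta\,R(\tau),\qquad R(\tau)\equiv e^{-\tau}\,\frac{1-\cos x\tau}{x}. \tag{19}
$$
Since $\int_0^\infty R\,d\tau=x/(1+x^2)$, the SM asymmetry per decay of an unpolarized population is
$$
\epsilon=p\,\kappa\sin\vartheta\,\frac{x}{1+x^2},\qquad p\equiv\sum_\alpha p_\alpha . \tag{20}
$$
This is the familiar form of CP violation in mixing, as in soft leptogenesis [18].

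With mirror parity $p=1/2$, and eqs. (8), (9) and (20) give $|\epsilon|\le\sum_k\delta m_k/(4r\,m_{\min})$. For $r\geq1$ this is the first bound in eq. (1). It is saturated for $f=v$, $x=1$ and $\vartheta=\pi/2$ when the pair is aligned with the lightest massive state and is the only source of splitting.

For one family and $f=v$, neither a symmetry nor an assumption on $r$ is needed. In that case $\delta m=v^2|w|/M$ and $m_\nu=v^2yy'/M$, so $\kappa=2\sqrt{p(1-p)}\,\delta m/m_\nu$ and
$$
|\epsilon|\le p^{3/2}(1-p)^{1/2}\,\frac{\delta m}{m_\nu}\le\frac{3\sqrt3}{16}\,\frac{\delta m}{m_\nu}. \tag{21}
$$

At $p=1/2$ the maximum is half that of ref. [11]. The difference comes only from the regulator. That of ref. [12] replaces $1+x^2$ in eq. (20) by $\frac14+x^2$, whereas the density matrix equations produce the sum of the two widths [19]. Some formalisms contain an additional mixing source [20], which is not part of eq. (11).

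### 3.3 Bounds on the asymmetry

We now show that every solution of eqs. (13)–(15) satisfies, at all times,
$$
|Y_{B-L}|+|Y_{B'-L'}|\le c_0\,\kappa\Big(Y_0+\int_q|\delta n|_{\rm in}\Big). \tag{22}
$$
If the initial abundance vanishes, it also satisfies
$$
|Y_{B-L}|+|Y_{B'-L'}|\le c_1\,\kappa\,I,\qquad I\equiv\int dt\int_q\gamma\,n_{\rm eq}. \tag{23}
$$
The constants are
$$
(c_0,c_1)=\begin{cases}\left(1/2,\ 2/\pi\right)&\text{for vacuum rates and any }x,\\[2pt]
\big(\sqrt{2/5},\ \sqrt{19/10}\big)&\text{for arbitrary }\gamma(q,t)\ge0\text{ and }\vec\omega(q,h,t).\end{cases} \tag{24}
$$
The second line includes thermal masses and scatterings. The strategy is a standard one for master equations: we construct a norm that only the source term can increase. Derivatives of absolute values are understood almost everywhere.

**Spectators.** We first remove the flavor mixing caused by $C$. Channels with $p_A=0$ keep $Q_A=0$ and can be omitted. Let $O$ be an orthogonal matrix that diagonalizes $\sqrt{p_A}\,C_{AB}\sqrt{p_B}$ within each sector, with eigenvalues $\lambda_i>0$. Define
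$$
u_i=\sum_AO_{iA}\sqrt{p_A},\qquad\hat Q_i=u_i\sum_AO_{iA}\frac{Q_A}{\sqrt{p_A}} . \tag{25}
$$
Then $\sum_iu_i^2=1$ and $\bar\mu=\sum_i\lambda_i\hat Q_i$. In each sector, the $\hat Q_i$ have the same sum as the $Q_A$. Equation (15) becomes
$$
\frac{d\hat Q_i}{dt}=u_i^2\int_q\gamma P_3-\lambda_i\hat Q_i\int_q\gamma\phi .
$$
It follows that
$$
|Y_{B-L}|+|Y_{B'-L'}|\le\sum_i|\hat Q_i|,\qquad
\frac{d}{dt}\sum_i|\hat Q_i|\le\int_q\gamma\,\big(|P_3|-\phi|\bar\mu|\big). \tag{26}
$$

**Heavy states.** Suppose that $V(\vec P,\xi)$ is a seminorm such that
$$
\dot V\le-\gamma|P_3|\ \text{ under eq. (18)},\qquad V(\hat e_3,0)\le1,\qquad V(\vec0,1)\le c_0,\qquad V(\hat\kappa,1)\le c_1. \tag{27}
$$
For $\xi=\kappa\,\delta n$, eqs. (13) and (14) are the free evolution plus the driving term $(\gamma\phi\bar\mu\,\hat e_3,\,-\kappa\dot n_{\rm eq})$. The triangle inequality gives
$$
\dot V\le-\gamma\big(|P_3|-\phi|\bar\mu|\big)+c_0\kappa\,|\dot n_{\rm eq}| . \tag{28}
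$$
When we integrate over $q$ and add eq. (26), all terms containing $P_3$ or $\bar\mu$ cancel. Since $n_{\rm eq}$ decreases monotonically, $\int dt\int_q|\dot n_{\rm eq}|\le Y_0$. The initial value of $V$ is at most $c_0\kappa|\delta n|_{\rm in}$, and eq. (22) follows.

For $\xi=\kappa n$, the driving term is instead $(\gamma\phi\bar\mu\,\hat e_3,0)+\kappa\gamma n_{\rm eq}(\hat\kappa,1)$. The last term of eq. (28) is then replaced by $c_1\kappa\gamma n_{\rm eq}$. Now $V$ vanishes initially, which gives eq. (23). It remains to exhibit $V$.

**Vacuum rates.** We take $V=\int_0^\infty|P_3(\tau)|\,d\tau$, evaluated on the solution (19) that starts at $(\vec P,\xi)$. The first condition in eq. (27) holds with equality. Moreover,
$$
V(\hat e_3,0)\le\int_0^\infty e^{-\tau}d\tau=1,\qquad
V(\vec0,1)\le\frac{x}{1+x^2}\le\frac12,\qquad
V(\hat\kappa,1)\le\int_0^\infty|R'|\,d\tau .
$$
The function $R$ vanishes at multiples of $2\pi/x$ and has one maximum between consecutive zeros. The first lies at $x\tau=2\arctan x$, and the heights decrease by the factor $e^{-2\pi/x}$. Summing them, with $b=1/x$,
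$$
\int_0^\infty|R'|\,d\tau=\frac2\pi\cdot\frac{\pi b}{\sinh\pi b}\cdot\frac{e^{2b\arctan b}}{1+b^2}\le\frac2\pi . \tag{29}
$$
The inequality is saturated as $b\to0$. It holds for all $b$ because the logarithmic derivative of the last factor is $2\arctan b$, while that of $\sinh(\pi b)/(\pi b)$ is
$$
\sum_{j\ge1}\frac{2b}{j^2+b^2}\ge\int_1^\infty\frac{2b\,dj}{j^2+b^2}=2\arctan b .
$$

**Arbitrary rates.** With $P=|\vec P|$, we take
$$
V^2=P^2+\tfrac12P|\xi|+\tfrac25\xi^2 . \tag{30}
$$
This is a Euclidean norm of $(P,|\xi|)$ that increases in both arguments, and hence a norm of $(\vec P,\xi)$. The last three conditions in eq. (27) are immediate.

For the first, note that precession leaves $P$ unchanged and that $\hat\kappa\perp\hat e_3$. Under eq. (18) we therefore have $\dot P\le-\gamma P+\gamma|\xi|P_\perp/P$, where $P_\perp^2=P^2-P_3^2$ and the ratio is read as 1 at $P=0$. Let $V_P\equiv\partial V/\partial P=(P+|\xi|/4)/V$. Homogeneity of $V$ and the Cauchy–Schwarz inequality give
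$$
\frac{\dot V}{\gamma}+|P_3|\le-V+|\xi|V_P\frac{P_\perp}{P}+|P_3|\le-V+\sqrt{P^2+\xi^2V_P^2}. \tag{31}
$$
The right-hand side vanishes for $\xi=0$. Otherwise it is negative, because with $\beta=P/|\xi|$,
$$
\frac{V^2(V^2-P^2-\xi^2V_P^2)}{\xi^4}=\frac12\Big(\beta-\frac35\Big)^2\Big(\beta+\frac12\Big)+\frac{\beta}{50}+\frac3{400}>0 . \tag{32}
$$
This completes the proof of eqs. (22)–(24).

If $C$ is approximated by a diagonal matrix, the first step is unnecessary. The proof then applies when several well-separated pairs are populated, with the right-hand sides of eqs. (22) and (23) summed over the pairs.

The constants leave little room for improvement, as the limit $K\to0$ at $\vartheta=\pi/2$ shows.

- For thermal initial abundance and $x=1$, eq. (22) is saturated with $c_0=1/2$.
- For zero initial abundance, production occurs at $\tau\simeq0$ and the left-hand side of eq. (23) equals $\kappa IR(\tau)$. If sphalerons decouple at $\tau=1$ and $x\simeq2.33$, this is $0.27\,\kappa I$, to be compared with $2/\pi\simeq0.64$.
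- If $\vec\omega(t)$ is chosen to hold $\vec P$ at an angle $\psi$ from $-\hat\kappa$ towards $\hat e_3$, then $P\propto e^{-\tau}(1+\tau\cos\psi)$ and the yield is $\kappa I\sin\psi\,(1+\cos\psi)$. At $\psi=\pi/3$ this is $1.30\,\kappa I$, to be compared with $\sqrt{19/10}\simeq1.38$.

### 3.4 Strong washout

A stronger bound holds at large $K$. We consider the symmetric case with vacuum rates and thermal initial abundance, so that $\delta n\ge0$. With all SM Yukawa interactions in equilibrium, each block of $C$ is $C_{\alpha\beta}=(2\delta_{\alpha\beta}+\frac{40}{237})\,s/T^3$. Hence
$$
\chi\equiv\sum_{\alpha\beta}(C^{-1})_{\alpha\beta}=\frac{79}{66}\frac{T^3}{s}\simeq2.95\,Y_0,\qquad
Y_0\sum_{AB}p_AC_{AB}p_B\le\frac{257}{237}\,\frac4{\pi^2}<0.44 . \tag{33}
$$

We use a quadratic version of the entropy production argument for open systems [21]. Let $F=\frac12Q^TCQ+\frac12\int_qP^2/n$. The Cauchy–Schwarz inequality gives $Y_{B-L}^2\le\chi F$ and $\bar\mu^2\le2F\sum p_AC_{AB}p_B$. With $\vec\zeta=\vec P/n$, eqs. (13)–(15) yield
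$$
\begin{aligned}
\dot F&=\int_q\gamma\Big[(n+n_{\rm eq})\big(\bar\mu\zeta_3-\tfrac12\zeta^2\big)-\delta n\,\vec\kappa\cdot\vec\zeta-n_{\rm eq}\sum_Ap_A\mu_A^2\Big]\\
&\le\frac{\bar\mu^2}2\int_q\gamma\,\delta n+\frac{\kappa^2}2\int_q\gamma\,\frac{\delta n^2}{n}.
\end{aligned}\tag{34}
$$
In the second line we maximized over $\vec\zeta$ and used $\sum_Ap_A\mu_A^2\ge\bar\mu^2$. Since $\int dt\int_q\gamma\,\delta n\le Y_0$, Grönwall's inequality gives
$$
F\le\frac{\kappa^2}{2}\,e^{0.44}\int_q\int d\tau\,\frac{\delta n^2}{n}.
$$

To evaluate the integral, let a prime denote $d/d\tau$ and a star denote convolution from the initial time. Then $\delta n=-e^{-\tau}*n_{\rm eq}'$ and $n\ge e^{-\tau}*n_{\rm eq}$. By Cauchy–Schwarz, $\delta n^2/n\le e^{-\tau}*(n_{\rm eq}'^2/n_{\rm eq})$. Using eq. (17),
$$
\int_q\int d\tau\,\frac{\delta n^2}{n}\le\int\frac{|dY^{\rm eq}|}{Kz}=\frac{Y_0}{2K}\int_0^\infty z\,\mathcal K_1\,dz=\frac{\pi Y_0}{4K}. \tag{35}
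$$
Altogether, for any flavor structure and any $x$,
$$
|Y_{B-L}|\le1.35\,\frac{\kappa Y_0}{\sqrt K}. \tag{36}
$$

The power of $K$ is optimal. Take $p_A=1/6$ and $\vartheta=\pi/2$. The combination $S=\sum_AQ_A+\int_q(P_3+xP_2+x\kappa\,\delta n)$ obeys exactly
$$
\dot S=-x\kappa\,\dot Y^{\rm eq}-x^2\int_q\gamma P_3 . \tag{37}
$$
Let $K\to\infty$ at fixed $x^2K$. At leading order the fast variables relax to $P_3=n_{\rm eq}\bar\mu$, and $S=(2\chi+Y^{\rm eq})\bar\mu$. Integrating eq. (37) and applying Jensen's inequality, we find at late times
$$
2|Y_{B-L}|=x\kappa\int|dY^{\rm eq}(z)|\,\exp\Big[-x^2K\int_z^\infty\frac{z'\,|dY^{\rm eq}(z')|}{2\chi+Y^{\rm eq}(z')}\Big]
\ge x\kappa Y_0\exp\Big[-\frac{x^2KY_0J}{2\chi}\Big], \tag{38}
$$
where
$$
J=\int_0^\infty\tfrac12z^3\mathcal K_1\big(1-\tfrac12z^2\mathcal K_2\big)\,dz=\frac{3\pi}{4}-\frac{315\pi^2}{4096}\simeq1.60 .
$$
For $x\simeq1.36/\sqrt K$ this gives $|Y_{B-L}|\ge0.41\,\kappa Y_0/\sqrt K$.

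At resonance the washout is not suppressed and the asymmetry falls at least as fast as $1/K$. The suppression of the washout at small $x$ is known [14,15]. Its consequence here is that, for large $K$, a contour computed at resonance is not a lower limit on $\delta m$.

## 4. Results and discussions

For vacuum rates, eq. (17) gives $I\le\frac12KY_0\int_0^\infty z^3\mathcal K_1\,dz=\frac{3\pi}4KY_0$. In the symmetric case $|Y_{B-L}|=|Y_{B'-L'}|$, and the bounds of Section 3 become
$$
\frac{|Y_{B-L}|}{\kappa Y_0}\le\begin{cases}3K/4&\text{for zero initial abundance},\\
1/2&\text{for }0\le n_{\rm in}\le n_{\rm eq},\\
\min\big(1/4,\ 1.35/\sqrt K\big)&\text{for thermal initial abundance}.\end{cases} \tag{39}
$$
By eq. (7), $\kappa K\le D/m_*$. The first line therefore gives the second bound in eq. (1), in which $\tilde m$ has cancelled. Since eq. (39) holds at all times, it also covers the case where sphalerons decouple before the decays are complete.

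We take $Y_B=\frac{28}{79}Y_{B-L}=8.7\times10^{-11}$. With 106.75 degrees of freedom in each sector, $Y_0=8.66\times10^{-3}$ and $m_*=1.51$ meV. Any later transfer of mirror entropy to the SM would only strengthen the bounds. For mirror parity, eqs. (8), (9) and (39) require
$$
\sum_k\delta m_k\ge5.7\times10^{-11}\ {\rm eV}\times r\,\frac{v^2+f^2}{2v^2}\qquad\text{for zero initial abundance}, \tag{40}
$$
$$
\sum_k\delta m_k\ge5.6\times10^{-8}\;r\,m_{\min}\qquad\text{for }0\le n_{\rm in}\le n_{\rm eq}. \tag{41}
$$
For thermal initial abundance, the right-hand side of eq. (41) doubles.

With arbitrary thermal rates and masses, eq. (41) weakens by a factor 1.27. Equation (40) weakens by $2.17\,I/(\frac{3\pi}4KY_0)$, a factor that does not depend on the neutrino Yukawa couplings. Without any $Z_2$ symmetry, in the helicity-averaged case, the right-hand side of eq. (40) becomes $2.8\times10^{-11}\,r$ eV and that of eq. (41) is multiplied by $v/(2f)$.

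We compare these bounds with data for mirror parity. Solar neutrinos limit $\varepsilon_1^2$ and $\varepsilon_2^2$ to about $10^{-11}\ {\rm eV}^2$ [3,4]. A recast of XENONnT data excludes $5.9\times10^{-13}\ {\rm eV}^2\lesssim\varepsilon_1^2\le10^{-11}\ {\rm eV}^2$ at $2\sigma$ [5]. BBN disfavors $\varepsilon_3^2\gtrsim10^{-8}\ {\rm eV}^2$, with an optimistic reach of $3\times10^{-11}\ {\rm eV}^2$ [7]. These limits are generally derived with one splitting at a time, and the BBN analysis includes no mirror plasma.

For two families with inverted ordering, $m_{\min}\simeq49$ meV. Even with arbitrary thermal effects, eq. (41) implies
$$
\varepsilon_1^2+\varepsilon_2^2\ge4.3\times10^{-10}\;r\ {\rm eV}^2 . \tag{42}
$$
If we generously allow $3\times10^{-11}\ {\rm eV}^2$ for each splitting, this requires $r<0.14$. By eq. (10), that happens for less than 5% of the values of $\theta$. Apart from this tuning, quasi-Dirac leptogenesis is excluded in this case.

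For two families with normal ordering, $m_2=8.6$ meV and $m_3=50$ meV. With vacuum rates, eq. (41) reads
$$
\frac{\varepsilon_2^2}{1.6\times10^{-11}\ {\rm eV}^2}+\frac{\varepsilon_3^2}{9.7\times10^{-11}\ {\rm eV}^2}\ge r . \tag{43}
$$
The first scale is at the present solar sensitivity, and the second is within the optimistic reach of BBN.

For three families, $m_{\min}$ can be arbitrarily small, and a bound of the form $\delta m/m_\nu$ gives no absolute limit on the splittings. Equation (40) still does. For zero initial abundance and vacuum rates,
$$
\sum_k\frac{\varepsilon_k^2}{m_k}\ge2.2\times10^{-10}\;r\ {\rm eV}. \tag{44}
$$
Take $r=1$ and normal ordering, and suppose that a single state carries the splitting. Then $\varepsilon_3^2\ge1.1\times10^{-11}\ {\rm eV}^2$, or $\varepsilon_2^2\ge1.9\times10^{-12}\ {\rm eV}^2$, or $\varepsilon_1^2\ge2.2\times10^{-13}\,(m_1/{\rm meV})\ {\rm eV}^2$. In the last case solar data require $m_1\lesssim3$ meV.

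Three situations are not covered by our derivation. The first is a near degeneracy between different heavy families, where coherence between the pairs provides further sources. The second is broken mirror parity together with helicity-dependent rates, where the $\sigma_3$ term in eq. (12) survives. The third is a nonthermal initial abundance above equilibrium, for which eq. (22) remains valid but eqs. (40)–(44) need not. We have also proved eq. (36) only for thermal initial abundance.

## 5. Conclusions

We have shown that the width difference of a heavy quasi-Dirac pair is bounded by its contribution to the light neutrino splittings, for any family mixing. That width difference in turn bounds the baryon asymmetry in the density matrix equations, with no assumption of resonance, flavor equilibration or a particular washout regime. The one-family relation of ref. [11] thus becomes an explicit lower bound on $\sum_k\delta m_k$ in models that can fit oscillation data.

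The bound fails if the heavy families cancel in the light splittings, which requires tuning a phase that plays no role in leptogenesis. Otherwise, with mirror parity, the two-family model with inverted ordering is already excluded, and normal ordering predicts splittings near the reach of solar and BBN probes.
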